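\documentclass[a4paper,oneside]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ein}{\mathbf{Ein}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\id}{id}
\renewcommand{\geq}{\geqslant}
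\renewcommand{\leq}{\leqslant}

\title[Semi-simple conformal groups of compact Lorentz manifolds]{A short proof of the classification of semi-simple conformal groups of compact Lorentz manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Pecastaing's classification of the semi-simple Lie groups without compact factor which act conformally on a compact Lorentz manifold of dimension at least $3$. All real ranks are treated together, by linear algebra in a single tangent space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Zimmer showed in \cite{zimmer86} that a non-compact simple Lie group of isometries of a compact Lorentz manifold is locally isomorphic to $\PSL(2,\R)$. Conformal actions are more abundant. The projectivized isotropic cone of $\R^{2,n}$, known as the \textit{Einstein universe} $\Ein^{1,n-1}$, is a compact $n$-manifold with a Lorentzian conformal structure, on which $\PO(2,n)$ acts faithfully and conformally. The first general restrictions on such actions concerned the real rank. In Lorentz signature, they read as follows.

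\begin{thm*}[\cite{zimmer87}, \cite{badernevo}]
A semi-simple Lie group without compact factor which acts faithfully and conformally on a compact Lorentz manifold of dimension $n \geq 3$ has real rank at most $2$. If it is simple of real rank $2$, it is locally isomorphic to $\SO(2,k)$ for some $k \leq n$.
\end{thm*}

The complete list was found by Pecastaing. The purpose of this article is to give a short proof of his theorem.

\begin{thm}[\cite{pec15}]
\label{thm:main}
Let $n \geq 3$ and let $H$ be a semi-simple Lie group without compact factor. If $H$ has a faithful conformal action on a compact Lorentz manifold $(M^n,g)$, then $\h$ is isomorphic to one of
\begin{itemize}
\item $\so(1,k)$, where $2 \leq k \leq n$,
\item $\su(1,k)$, where $2 \leq k \leq \frac{n}{2}$,
\item $\so(2,k)$, where $2 \leq k \leq n$,
\item $\so(1,k) \oplus \so(1,s)$, where $k,s \geq 2$ and $k+s \leq \max(n,4)$.
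\end{itemize}
Conversely, each of these is the Lie algebra of a group acting faithfully and conformally on some compact Lorentz manifold of dimension $n$.
\end{thm}

We know of three proofs. The original one \cite{pec15} starts from the theorem of Zimmer and Bader--Nevo. In rank $1$, it applies the embedding theorem for Cartan geometries of Bader, Frances and Melnick \cite{bfm}, and examines each family of simple groups. For products, it invokes Theorem 1.5 of \cite{bfm}, which identifies $M$ with a quotient of the universal cover of $\Ein^{1,n-1}$, and then determines the relevant subalgebras of $\so(2,n)$ by representation theory. The proof in \cite{pec17} is more uniform in rank $1$, but in higher rank it still rests on \cite{zimmer87} and on the same theorem of \cite{bfm}. The third proof \cite{pec18} goes through a conformal flatness theorem, obtained by non-uniformly hyperbolic dynamics.

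None of these results is used below, and we need neither Cartan connections, nor invariant measures, nor algebraic groups. We use only the determination of a conformal vector field by its $2$-jet (and of a Killing field by its $1$-jet), and textbook facts on restricted roots.

The argument is the following. A limit along a one-parameter subgroup produces a point $x$ at which certain root spaces of $\h$ inject into $T_xM$. Because two distinct isotropic lines are never orthogonal, the corresponding roots lie in a progression $\chi-\mu,\ \chi,\ \chi+\mu$. The reflections in the remaining roots permute them, and this leaves room for nothing larger than the root system $B_2$ of $\so(2,n)$. The bounds on $k$ and $s$ then come from counting dimensions in $T_xM$.

The starting point is borrowed from earlier work. The equivariant map of Section \ref{ss:point} is the one of Bader and Nevo \cite{badernevo}, and the idea of forcing root spaces to be isotropic goes back to Kowalsky \cite{kowalsky}. Proposition \ref{prop:point}, the orthogonality relations \eqref{eq:orth} and a variant of Lemma \ref{lem:reflection}(1) are in Section 2 of \cite{pec17}, which is the closest work to ours. There the proposition comes from Borel density; here we use the classical contraction to a highest weight vector. A subalgebra with a distortion character, like our $(\p,\chi)$, is used for homogeneous spaces in \cite{bdrz}. See also \cite{bader} for homogeneous conformal actions of simple groups. The simplification comes from the reflection argument of Section \ref{ss:roots}, which finds the root system without any prior bound on the rank, and from the direct treatment of products in Sections \ref{ss:fixed} and \ref{ss:end}.

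\subsection*{Conventions and notations}

Manifolds are smooth and connected, and we may assume $H$ connected. We identify $X \in \h$ with the vector field generating the flow $\e^{-tX}$. This respects brackets, and $h_*X = \Ad(h)X$ for $h \in H$. For $x \in M$ and a subspace $V \subset \h$, we write $V(x) = \{X_x \mid X \in V\} \subset T_xM$ and $\h_x = \{X \in \h \mid X_x = 0\}$.

\section{Background}

\subsection{Lorentz metrics and conformal vector fields}

In a Lorentzian vector space, two orthogonal isotropic vectors are collinear. In particular, a totally isotropic subspace has dimension at most $1$.

On a connected pseudo-Riemannian manifold of dimension at least $3$, a conformal vector field with zero $2$-jet at some point vanishes identically, and so does a Killing field with zero $1$-jet at some point (see \cite{koba}, Chapters I and IV). We call this property \textit{rigidity}.

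The \textit{isotropy representation} $\rho : \h_x \rightarrow \R\id \oplus\, \so(T_xM)$ is given by $\rho(X)Y_x = [X,Y]_x$, where $Y$ is any vector field. We have $\rho(X)=0$ exactly when $X$ has zero $1$-jet at $x$.

\subsection{Restricted roots}

Fix a Cartan involution $\theta$ of $\h$ and a Cartan subspace $\a$. Let $\h = \h_0 \oplus \bigoplus_{\alpha \in \Sigma} \h_{\alpha}$ be the restricted root-space decomposition, $m_{\alpha} = \dim \h_{\alpha}$ the multiplicity of $\alpha$, and $s_{\alpha}$ the orthogonal reflection of $\a^*$ in $\alpha$. Choose an ordering of the roots, and set $\n = \bigoplus_{\alpha>0} \h_{\alpha}$ and $\s = \a \oplus \n$. The following facts are standard (\cite{knapp}, Chapter VI, in particular Proposition 6.52).

\begin{itemize}
\item[(R1)] Any finite-dimensional real representation of $\h$ is the direct sum of its weight spaces under $\a$. An $\a$-invariant subspace is the sum of its intersections with them.
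\item[(R2)] As $\h$ has no compact factor, its simple ideals correspond to the irreducible components of $\Sigma$, and each of them is generated by its root spaces.
\item[(R3)] Let $\beta \in \Sigma$ and $Y \in \h_{\beta} \setminus \{0\}$. Then $Y$ and $\theta Y$ generate a copy of $\mathfrak{sl}(2,\R)$. For some $t \in \R$, the automorphism $\exp(t \ad(Y+\theta Y))$ preserves $\a$ and induces $s_{\beta}$. By the representation theory of $\mathfrak{sl}(2,\R)$, $\ad Y$ is injective on $\h_{\gamma}$ whenever $\langle \beta,\gamma \rangle <0$.
\end{itemize}

To name the Lie algebras that we obtain, we use three entries of the table of restricted root systems (\cite{knapp}, Appendix C, or \cite{helgason}, Chapter X, Table VI).

\begin{itemize}
\item[($A_1$)] If $\Sigma = \{\pm\alpha\}$, then $\h \simeq \so(1,k)$ with $k \geq 2$ and $m_{\alpha} = k-1$. Here $\h_0 = \a \oplus \so(k-1)$, and $\so(k-1)$ acts on $\h_{\alpha}$ by its standard representation.
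\item[($BC_1$)] If $\Sigma = \{\pm\alpha,\pm 2\alpha\}$, then $m_{\alpha} \geq 2$. If moreover $m_{2\alpha}=1$, then $\h \simeq \su(1,k)$ with $k \geq 2$ and $m_{\alpha} = 2k-2$.
\item[($B_2$)] If $\Sigma$ has type $B_2$ and the long roots have multiplicity $1$, then $\h \simeq \so(2,k)$ with $k \geq 3$, and the short roots have multiplicity $k-2$.
\end{itemize}

\section{Proof of the main theorem}

We first prove the converse statement. The inclusions
\[
\so(1,k) \subset \so(2,k), \qquad \su(1,k) \subset \so(2,2k), \qquad \so(1,k) \oplus \so(1,s) \subset \so(2,k+s)
\]
and the isomorphism $\so(1,2) \oplus \so(1,2) \simeq \so(2,2)$ show that every algebra of the list embeds in $\so(2,n)$. The corresponding connected subgroup of $\PO(2,n)$ acts faithfully and conformally on $\Ein^{1,n-1}$.

From now on, $H$ acts faithfully and conformally on a compact Lorentz manifold $(M^n,g)$, with $n \geq 3$.

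\subsection{Choice of a point}
\label{ss:point}

For $x \in M$, let $q_x \in S^2\h^*$ be the form $q_x(X,Y) = g_x(X_x,Y_x)$. Since the action is conformal, we have
\begin{equation}
\label{eq:equiv}
\h_{h.x} = h.\h_x \quad \text{and} \quad \R q_{h.x} = h.(\R q_x) \qquad \text{for all } h \in H,
\end{equation}
where $H$ acts on $\h$ and $S^2\h^*$ through the adjoint representation.

\begin{prop}
\label{prop:point}
There is a point $x \in M$ such that $\s$ preserves $\h_x$ and $\R q_x$.
\end{prop}

\begin{proof}
Let $r$ be the maximum of $\dim \h_x$, and $F$ the set where it is attained. This set is compact and $H$-invariant. The map $x \mapsto \h_x$ is continuous on $F$, because the evaluation $\h \rightarrow T_xM$ has constant rank there.

Suppose first that $q_x \neq 0$ for all $x \in F$. The line
\[
L_x = \Lambda^r \h_x \otimes \R q_x \subset \Lambda^r \h \otimes S^2\h^*
\]
depends continuously and equivariantly on $x \in F$. These lines span a subrepresentation $W$. Pick $A \in \a$ on which the positive roots are positive and the weights of $W$ take distinct values. Let $\lambda$ be the weight of $W$ for which $\lambda(A)$ is largest, so that $\n$ annihilates the weight space $W_{\lambda}$. For some $y \in F$, a generator $v$ of $L_y$ has a non-zero component $v_{\lambda}$ in $W_{\lambda}$. Then
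\[
L_{\e^{tA}.y} = \e^{tA}.L_y \longrightarrow \R v_{\lambda} \quad \text{as } t \rightarrow +\infty.
\]
If $x \in F$ is a cluster point of $\e^{tA}.y$ as $t \rightarrow +\infty$, the line $L_x = \R v_{\lambda}$ is therefore $\s$-invariant. Since $L_x$ determines $\h_x$ and $\R q_x$, both are $\s$-invariant.

If $q_x$ vanishes somewhere on $F$, apply the same argument to the compact invariant set $\{x \in F \mid q_x = 0\}$ and to the lines $L_x = \Lambda^r\h_x$.
\end{proof}

We fix such a point $x$ and put $q = q_x$. Then $\p := \s + \h_x$ is a subalgebra of $\h$, in which $\h_x$ is an ideal with solvable quotient. By \eqref{eq:equiv}, $\h_x$ preserves $\R q$, and so all of $\p$ does. Hence there is a linear form $\chi$ on $\p$, vanishing on $[\p,\p]$, such that
\begin{equation}
\label{eq:chi}
q([Z,X],Y) + q(X,[Z,Y]) = 2\chi(Z)\, q(X,Y) \qquad \text{for all } Z \in \p \text{ and } X,Y \in \h.
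\end{equation}
If $q=0$, we take $\chi=0$. The restriction of $\chi$ to $\a$ is also written $\chi$. Taking $Z \in \a$, we obtain for all $\alpha,\beta \in \Sigma \cup \{0\}$:
\begin{equation}
\label{eq:orth}
\h_{\alpha}(x) \perp \h_{\beta}(x) \quad \text{unless} \quad \alpha+\beta = 2\chi.
\end{equation}

\subsection{Determination of the root system}
\label{ss:roots}

\begin{dfn}
A root $\alpha$ is \textit{transverse} if $\h_{\alpha} \not\subset \p$. We denote by $\Psi$ the set of transverse roots, all of which are negative. We set $\pm\Psi = \Psi \cup (-\Psi)$ and $E = \sum_{\alpha \in \Psi} \h_{\alpha}(x) \subset T_xM$.
\end{dfn}

\begin{lem}~
\label{lem:reflection}
\begin{enumerate}
\item Evaluation at $x$ is an isomorphism from $\bigoplus_{\alpha \in \Psi} \h_{\alpha}$ onto $E$.
\item If $\beta \in \Sigma \setminus \pm\Psi$, then $s_{\beta}$ preserves $\Psi$ and fixes $\chi$.
\end{enumerate}
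\end{lem}

\begin{proof}
Let $\beta$ be a negative root such that $\h_{\beta} \cap \p$ contains some $Y \neq 0$. We have $\theta Y \in \n$, so $Y+\theta Y \in \p$. The automorphism given by (R3) thus preserves $\p$ and $\chi$. As it maps each $\h_{\gamma}$ onto $\h_{s_{\beta}\gamma}$, we get $s_{\beta}\Psi = \Psi$ and $s_{\beta}\chi = \chi$. This proves (2), since $s_{-\beta} = s_{\beta}$.

It also shows that such a root $\beta$ is not transverse, because $s_{\beta}\beta = -\beta$ is not. In other words, $\h_{\alpha} \cap \p = 0$ for all $\alpha \in \Psi$. By (R1), $\bigoplus_{\alpha \in \Psi} \h_{\alpha}$ meets $\p$ trivially, and (1) follows from $\h_x \subset \p$.
\end{proof}

\begin{lem}
\label{lem:three}
If $\alpha \in \Psi \setminus \{\chi\}$, then $m_{\alpha}=1$ and $\h_{\alpha}(x)$ is an isotropic line. Moreover, $\Psi \subset \{\chi-\mu,\ \chi,\ \chi+\mu\}$ for some non-zero $\mu \in \a^*$.
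\end{lem}

\begin{proof}
The space $\h_{\alpha}(x)$ has dimension $m_{\alpha}$ by Lemma \ref{lem:reflection}, and it is totally isotropic by \eqref{eq:orth}. So it is a line. Two distinct roots $\alpha,\beta \in \Psi \setminus \{\chi\}$ give distinct isotropic lines. These cannot be orthogonal, whence $\beta = 2\chi-\alpha$.
\end{proof}

\begin{prop}
\label{prop:split}
There is a decomposition into ideals $\h = \h' \oplus \h''$ such that $\h'' \subset \h_x$ and the root system $\Sigma'$ of $\h'$ satisfies one of the following:
\begin{enumerate}
\item $\Sigma' = \pm\Psi$, and it is empty or of type $A_1$, $BC_1$ or $A_1 \times A_1$;
\item $\Sigma'$ has type $B_2$, and $\Psi$ consists of the short root $\chi$ and the long roots $\chi \pm \mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma''$ be the set of roots orthogonal to all of $\Psi$. Its complement $\Sigma'$ contains $\pm\Psi$.

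Assume that $\Sigma' \neq \pm\Psi$, and let $\beta$ be any root of $\Sigma' \setminus \pm\Psi$. The reflection $s_{\beta}$ fixes $\chi$ and permutes $\Psi$ non-trivially. So $\chi-\mu$ and $\chi+\mu$ belong to $\Psi$ and are exchanged by $s_{\beta}$. This gives $\beta \in \R\mu$ and $\chi \perp \mu$. Also $\chi \neq 0$, because $2\chi$ is a sum of two negative roots. As $\beta$ was arbitrary,
\begin{equation}
\label{eq:sigma}
\Sigma' \subset \pm\Psi \cup \R\mu.
\end{equation}
Up to sign, $\beta = c\mu$ with $c>0$. Take non-zero vectors $Z \in \h_{\beta} \subset \p$ and $Y \in \h_{\chi-\mu}$. By (R3), $[Z,Y] \neq 0$, so $\chi+(c-1)\mu$ is a root. Its scalar product with $\chi \in \Span \Psi$ is positive. It therefore lies in $\Sigma'$, and in $\Psi$ by \eqref{eq:sigma}. Thus $c=1$ or $c=2$. If $c=2$, then $Y_x$ and $[Z,Y]_x$ span distinct isotropic lines, whereas \eqref{eq:chi} gives
\[
q([Z,Y],Y) = \chi(Z)\,q(Y,Y) = 0.
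\]
This is impossible. Hence $c=1$, $\chi \in \Psi$ and $\Sigma' = \{\pm\mu,\ \pm\chi,\ \pm\chi\pm\mu\}$, as in case (2).

So, whether or not $\Sigma' = \pm\Psi$, we have $\Sigma' \subset \Span\Psi$ and consequently $\Sigma' \perp \Sigma''$. By (R2), $\Sigma'$ and $\Sigma''$ are the root systems of two complementary ideals $\h'$ and $\h''$. No root of $\Sigma''$ is transverse, so $\h'' \subset \p$. Since $\h'' = [\h'',\h'']$ and $\p/\h_x$ is solvable, $\h'' \subset \h_x$.

It remains to find the type of $\Sigma'$ when $\Sigma' = \pm\Psi$. Its positive roots then lie on an affine line, so its rank is at most $2$. In rank $1$, the type is $A_1$ or $BC_1$. In rank $2$, the line passes through the two simple roots, and contains no other combination of them with non-negative integer coefficients. The type is then $A_1 \times A_1$.
\end{proof}

\subsection{The case where a factor fixes the point}
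\label{ss:fixed}

We assume in this section that $\h'' \neq 0$.

\begin{lem}
\label{lem:fixed}
We have $\h'' \simeq \so(1,s)$ with $s \geq 2$. The space $E$ is spacelike, and $\dim E + s + 1 \leq n$.
\end{lem}

\begin{proof}
The kernel of $\rho|_{\h''}$ is an ideal of $\h''$, so it is spanned by brackets of its own elements. The bracket of two vector fields with zero $1$-jet at $x$ has zero $2$-jet at $x$. By rigidity, $\rho$ is injective on $\h''$. Its image lies in $\so(T_xM)$ because $\h'' = [\h'',\h'']$.

Decompose $T_xM$ under the Cartan subspace $\a \cap \h''$ of $\h''$. Two weight spaces are orthogonal unless their weights add up to zero. There is a non-zero weight $\nu$, and $-\nu$ is also a weight since $g_x$ is non-degenerate. As in Lemma \ref{lem:three}, these are the only non-zero weights, and their weight spaces are isotropic lines. Thus
\[
T_xM = \R e_+ \oplus T_0 \oplus \R e_-,
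\]
where $e_{\pm}$ has weight $\pm\nu$, and the zero weight space $T_0 = \{e_+,e_-\}^{\perp}$ is spacelike of dimension $n-2$.

Identify $\so(T_xM)$ with $\Lambda^2T_xM$ by $(a \wedge b)v = g_x(b,v)a - g_x(a,v)b$. Its non-zero weights are $\pm\nu$, with weight spaces $e_{\pm} \wedge T_0$. So the roots of $\h''$ are $\pm\nu$. It follows that $\h'' \simeq \so(1,s)$ and $\rho(\h''_{\nu}) = e_+ \wedge U$, for a subspace $U \subset T_0$ of dimension $s-1$.

Finally, $\rho(\h'')$ annihilates $E$, because $E \subset \h'(x)$ and $[\h'',\h']=0$. This forces $E \subset T_0$ and $E \perp U$. Therefore $\dim E + (s-1) \leq n-2$.
\end{proof}

Since $E$ contains no isotropic line, Lemma \ref{lem:three} gives $\Psi \subset \{\chi\}$, and we are in case (1) of Proposition \ref{prop:split}. If $\Psi$ is empty, then $\h \simeq \so(1,s)$ with $s \leq n-1$. Otherwise $\h' \simeq \so(1,k)$ and $\dim E = k-1$, so that $\h \simeq \so(1,k) \oplus \so(1,s)$ with $k+s \leq n$.

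\subsection{The remaining cases}
\label{ss:end}

We now assume $\h''=0$. Proposition \ref{prop:split} leaves four types for $\Sigma = \Sigma'$.

\subsubsection{Type $B_2$}

The long roots $\chi\pm\mu$ have multiplicity $1$ by Lemma \ref{lem:three}. Hence $\h \simeq \so(2,k)$, and $n \geq \dim E = 1+(k-2)+1 = k$.

\subsubsection{Type $BC_1$}

Here $\Psi = \{\alpha,2\alpha\}$ and $m_{\alpha} \geq 2$. Lemma \ref{lem:three} gives $\chi=\alpha$ and $m_{2\alpha}=1$. So $\h \simeq \su(1,k)$ and $\dim E = 2k-1$. By \eqref{eq:orth}, the line $\h_{2\alpha}(x)$ is orthogonal to $E$. Thus $E \neq T_xM$, that is, $2k \leq n$.

\subsubsection{Type $A_1$}

Here $\Psi = \{\alpha\}$, $\h \simeq \so(1,k)$ and $\dim E = k-1$. Suppose that $E = T_xM$. Then $\h = \h_{\alpha} \oplus \h_x$, and (R1) applied to $\h_x$ gives $\h_0 \subset \h_x$. The subalgebra $\so(k-1) \subset \h_0$ acts through $\rho$ on $T_xM \simeq \h_{\alpha}$ by its standard representation. It generates a group which is transitive on lines and yet preserves the isotropic cone, a contradiction. Thus $E \neq T_xM$, that is, $k \leq n$.

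\subsubsection{Type $A_1 \times A_1$}

Write $\Psi = \{\alpha,\beta\}$ with $\beta \neq \chi$. Then $m_{\beta}=1$, so $\h \simeq \so(1,k) \oplus \so(1,2)$ with $m_{\alpha} = k-1$ and $\dim E = k$. For $k=2$, this algebra is in the list. Let $k \geq 3$, so that $\chi = \alpha$ by Lemma \ref{lem:three}. We must show that $k+2 \leq n$.

By \eqref{eq:orth}, the space $(\h_{-\beta} \oplus \h_0 \oplus \h_{\beta})(x)$ is totally isotropic, so it equals the line $\h_{\beta}(x)$. By (R1) applied to $\h_x$, we get $\h_{-\beta} \oplus \h_0 \subset \h_x$. Let $X \in \h_{-\beta}$ be non-zero. Since $[X,\h_{\alpha}]=0$ and $[X,\h_{\beta}] \subset \h_0 \subset \h_x$, the endomorphism $\rho(X)$ vanishes on $E$.

As $\dim \h_{\alpha}(x) \geq 2$, there is $Y \in \h_{\alpha}$ such that $Y_x$ is not isotropic. We now use a classical rescaling (see \cite{obata}). If $\mathcal{L}_X g = \varphi g$, then $[X,Y]=0$ gives $X.\,g(Y,Y) = \varphi\, g(Y,Y)$. So $X$ is a Killing field of the metric $g/|g(Y,Y)|$ on a neighbourhood of $x$, and $\rho(X)$ is skew-symmetric. If $\rho(X)$ were zero, rigidity would make $X$ vanish near $x$, and then on all of $M$. A non-zero skew-symmetric endomorphism has rank at least $2$, so
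\[
k = \dim E \leq \dim \ker \rho(X) \leq n-2.
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
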